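\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{The maximum proportion of rainbow $k$-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(k)$ be the largest asymptotic proportion of the $k$-term arithmetic progressions in $[n]$ that a $k$-coloring can make rainbow. Parczyk and Spiegel showed that $\varphi(k)/k\le M(k)\le 1-1/k$. They conjectured that the lower bound, which comes from coloring by residues modulo $k$, is always tight. We disprove this conjecture: it fails for a set of $k$ of positive lower density, and by an unbounded factor. We also prove that it holds for all large prime powers, and that for odd $k\to\infty$,
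\[
M(k)\le\max\left\{\frac{\varphi(k)}{k},\ \frac14+o(1)\right\},
\]
where the constant $1/4$ is best possible.
\end{abstract}

\noindent{\bf Keywords.} arithmetic progression; rainbow coloring; anti-Ramsey multiplicity; Euler's totient function.

\section{Introduction}

Let $k\ge3$ and write $[n]=\{1,\dots,n\}$. For $d\ge 1$, we denote the \emph{$k$-term arithmetic progression} ($k$-AP)
\[
x,\ x+d,\ \dots,\ x+(k-1)d
\]
by $(x,d)$. A \emph{$k$-coloring} is a map $c:[n]\to[k]$, and a $k$-AP in $[n]$ is \emph{rainbow} if each of the $k$ colors appears on it. There are $T+O(n)$ $k$-APs in $[n]$, where $T=n^2/(2(k-1))$. Let $\rho(c)$ be the number of rainbow $k$-APs divided by $T$, and define
\[
M(k)=\limsup_{n\to\infty}\ \max_{c:[n]\to[k]}\rho(c).
\]

We write $\theta(k)=\varphi(k)/k=\prod_{p\mid k}(1-1/p)$, and $\sigma(k)$ for the sum of the divisors of $k$. An integer is \emph{$K$-full} if it is divisible by the $K$th power of each of its prime factors. The \emph{modular coloring} assigns to each integer its residue modulo $k$. It makes $(x,d)$ rainbow exactly when $\gcd(d,k)=1$, so $M(k)\ge\theta(k)$.

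Early work on rainbow progressions concerned their existence. Jungi\'c, Licht, Mahdian, Ne\v{s}et\v{r}il and Radoi\v{c}i\'c \cite{J} and Axenovich and Fon-Der-Flaass \cite{AF} found the color class densities that force a rainbow $3$-AP. It is also remarked in \cite{J} that the modular coloring has the most rainbow $3$-APs among $3$-colorings with equal color classes. The largest possible number of rainbow solutions was later studied for the Sidon equation by Taranchuk and Timmons \cite{TT}, for Schur triples by Parczyk and Spiegel \cite{PS} and by Hegde, Kumar and Pratibha \cite{HKP}, and for $3$-APs in $[n]$ and $\mathbb Z_n$ by Elvin, Gonzales, Rodriguez and Wilbur \cite{E}.

For general $k$, Parczyk and Spiegel \cite{PS} proved that $\theta(k)\le M(k)\le1-1/k$. These bounds agree when $k$ is prime, and to our knowledge neither has been improved for any composite $k$. They made the following conjecture, which is separate from their conjecture on Schur triples that was disproved in \cite{HKP}.

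\begin{conjecture}[\cite{PS}]\label{conj}
For every $k\ge3$ we have $M(k)=\theta(k)$, and the modular coloring is the unique extremal construction.
\end{conjecture}

Our first result shows that Conjecture \ref{conj} is false.

\begin{theorem}\label{thm:false}
Let $k_y$ be the product of the odd primes up to $y$.
\begin{enumerate}[(i)]
\item $M(k)>\theta(k)$ for $k=k_{1000}$ and for $k=2k_{1000}$.
\item $\liminf_{y\to\infty}M(k_y)\ge1/4$, whereas $\theta(k_y)\to0$.
\item For all $t\in[0,1/4]$ and $\varepsilon>0$, the odd integers $k$ with $|\theta(k)-t|<\varepsilon$ and $M(k)>1/4-\varepsilon$ have positive lower density.
\end{enumerate}
\end{theorem}

Our second result gives a matching upper bound.

\begin{theorem}\label{thm:true}
For every $\varepsilon>0$ there is a $K$ such that the following hold for all $k\ge K$.
\begin{enumerate}[(i)]
\item $M(k)\le\max\{k/\sigma(k),\,1/4\}+\varepsilon$.
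\item If $k$ is odd or $K$-full, then $M(k)\le\max\{\theta(k),\,1/4+\varepsilon\}$.
\item If $k$ is odd or $K$-full and $\theta(k)\ge1/4+\varepsilon$, then $M(k)=\theta(k)$. Moreover, a coloring of $[n]$ with $\rho(c)=\theta(k)-o(1)$ agrees with the modular coloring on all but $o(n)$ integers, after the colors are renamed.
\end{enumerate}
\end{theorem}

Thus, among large odd $k$, the conjecture holds when $\theta(k)\ge1/4+\varepsilon$, while counterexamples occur with $\theta(k)$ near any value below $1/4$. It also follows that the conjecture holds for all sufficiently large prime powers, and that $M(k_y)\to1/4$. We do not determine $M(k)$ for small composite $k$ such as $k=4$. For large even $k$ that are not $K$-full our only upper bound is (i), in which $k/\sigma(k)<\frac{\pi^2}{6}\theta(k)$.

Section \ref{sec:lem} contains the construction and the counting lemmas. Theorems \ref{thm:false} and \ref{thm:true} are deduced from them in Sections \ref{sec:false} and \ref{sec:true}.

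\section{Lemmas}\label{sec:lem}

In this section, asymptotic notation refers to $n\to\infty$ with $k$ fixed, and is uniform over all colorings and sets. The construction, in its simplest form, colors the even integers modulo $k+1$ and the odd integers modulo $k-1$.

\begin{lemma}\label{construction}
If $k\ge3$ is odd, then $M(k)\ge\theta(k^2-1)/2$ and $M(2k)\ge\theta(k^2-1)/4$.
\end{lemma}

\begin{proof}
Let $q\in\{1,2\}$ and $\ell=qk$, so that $2q$ divides both $\ell+q$ and $\ell-q$. Call an integer \emph{low} if its residue modulo $2q$ lies in $\{0,\dots,q-1\}$, and \emph{high} otherwise. Color the low integers by their residues modulo $\ell+q$. Using new colors, color the high integers by their residues modulo $\ell-q$. This takes $(\ell+q)/2+(\ell-q)/2=\ell$ colors.

Consider an $\ell$-AP $(x,d)$ with $\gcd(d,k^2-1)=1$. Then $d$ is odd and coprime to $\ell\pm q$. Suppose that $x+id$ and $x+jd$ have the same color, where $0\le i<j<\ell$. Since $\ell+q$ cannot divide $j-i$, both terms are high and $\ell-q$ divides $j-i$. Hence $i<q$. So the progression is rainbow whenever its first $q$ terms are low.

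For $q=1$ this asks that $x$ be even, and for $q=2$ that $\{x,x+d\}\equiv\{0,1\}\pmod4$. In both cases, for each odd $d$, it holds for exactly one residue of $x$ modulo $2q$. The pairs $(x,d)$ are asymptotically equidistributed modulo any fixed integer, so at least a proportion $\theta(k^2-1)/(2q)-o(1)$ of the $\ell$-APs are rainbow.
\end{proof}

We turn to upper bounds and abbreviate $\theta=\theta(k)$. Deleting $O(1)$ integers changes $\rho$ by $o(1)$, so we assume from now on that $(2k)!$ divides $n$. Then $N=n/k$ is a multiple of $k$. For $r\in[k]$ and a color $i$, put
\[
A_{r,i}=\{y\in[N]:c(r+k(y-1))=i\},\qquad \alpha_{r,i}=|A_{r,i}|/N.
\]

For a set $A\subseteq[N]$ we always write $\alpha=|A|/N$ and $\beta=1-\alpha$. Let $y,y'\in A$ be distinct and let $g=\gcd(y'-y,k)$. The \emph{division points} of the pair are the integers $y+j(y'-y)/g$ with $0<j<g$. The pair is \emph{visible} if none of its division points lies in $A$. Let $v(A)N^2$ be the number of ordered visible pairs, and set
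\[
w(A)=\max\{v(A),\,\alpha/4\}.
\]
Note that $v(A)\le\alpha^2$.

The upper bound in \cite{PS} comes from counting pairs in a common residue class modulo $k-1$. The next lemma counts such pairs for all moduli close to $k$.

\begin{lemma}\label{reduction}
For every $\delta>0$ and all $k$ sufficiently large in terms of $\delta$, every $k$-coloring $c$ of $[n]$ satisfies
\[
\rho(c)\le\delta+\frac1k\sum_{r,i}w(A_{r,i}).
\]
\end{lemma}

\begin{proof}
Fix an integer $J\ge2$, put $\eta=J^{-2}$, and let $k\ge2J$. Every $k$-AP has difference at most $D=n/(k-1)$, and
\[
T=nD/2\ge n^2/(2k)=kN^2/2 .
\]
A \emph{block} is a triple $(x,d,s)$ with $1\le s\le J$ such that $(x,d)$ and $(x+sd,d)$ are rainbow $k$-APs in $[n]$, but $(x+td,d)$ is not rainbow for $0<t<s$. Its \emph{head} is $\{x+td:0\le t<s\}$. Distinct blocks with the same $d$ have disjoint heads.

Suppose that a rainbow $k$-AP $(x,d)$ does not begin a block. Then either it is the last rainbow $k$-AP of difference $d$ in its residue class modulo $d$, or it is followed there by $J$ progressions that are not rainbow. So there are at most $D^2+T/J=2T/(k-1)+T/J$ such progressions, and it remains to count blocks.

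In a block with $s=1$ we have $c(x)=c(x+kd)$, and this color does not occur on $x+td$ for $0<t<k$. In particular it does not occur on $x+jkd/g$ for $0<j<g=\gcd(d,k)$. Thus $x$ and $x+kd$ correspond to a visible pair in some $A_{r,i}$. The number of blocks with $s=1$ is therefore at most
\begin{equation}\label{short}
\frac{N^2}{2}\sum_{r,i}v(A_{r,i}).
\end{equation}

Now consider a block with $s\ge2$. Its two rainbow progressions share $k-s$ terms and both use every color. Hence there is a permutation $\pi$ of $\{0,\dots,s-1\}$ such that
\[
c(x+td)=c\big(x+(k+\pi(t))d\big)\qquad(0\le t<s).
\]
We have $\pi(0)\ne0$, since otherwise $(x+d,d)$ would be rainbow. Likewise $\pi(s-1)\ne s-1$, since otherwise $(x+(s-1)d,d)$ would be rainbow. For $z=x+td$ in the head, put $m=k+\pi(t)-t$. We call $z+md$ the \emph{partner} of $z$, and we call $m$ the \emph{modulus} of both. Every modulus lies in $\mathcal M=\{m:|m-k|<J\}$, whose elements lie between $k/2$ and $2k$ and divide $n$.

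Say that $z\in[n]$ is \emph{$m$-heavy} if at least $\eta n/m$ integers congruent to $z$ modulo $m$ have color $c(z)$. We discard three kinds of blocks with $s\ge 2$.

\medskip
\noindent\textit{(i) Some element of the head is not heavy for its modulus.}
Such a block is determined by a triple $(z,m,d)$ in which $z$ is not $m$-heavy and $c(z+md)=c(z)$. There are at most $n\cdot2J\cdot2\eta n/k\le8T/J$ such triples.

\medskip
\noindent\textit{(ii) Some element of the head has a color used more than $Jn/k$ times.}
There are at most $k/J$ such colors. Fix one of them and fix $d$. If $z$ has this color and lies in a head, then $z+d,\dots,z+(k-J)d$ lie in $[n]$ and have other colors. So the sets $\{z,z+d,\dots,z+(k-J)d\}$ are disjoint, and there are at most $2n/k$ choices of $z$. This discards at most $(k/J)\cdot D\cdot2n/k=4T/J$ blocks.

\medskip
\noindent\textit{(iii) Some element of the head, or its partner, has a color used at most $Jn/k$ times and is heavy for two elements of $\mathcal M$.}
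For each $m\in\mathcal M$, the $m$-heavy integers of such a color lie in at most $2J^3$ residue classes modulo $m$. Two classes with distinct moduli $m,m'\in\mathcal M$ share at most $n\gcd(m,m')/(mm')\le8Jn/k^2$ elements of $[n]$. So the number of integers of the stated kind is at most
\[
k\,(2J\cdot2J^3)^2\cdot 8Jn/k^2=128J^9n/k.
\]
The partners in a block form the translate of its head by $kd$. Hence, for each $d$, an integer lies in at most one head and is a partner in at most one block. This discards at most $2D\cdot128J^9n/k=512J^9T/k$ blocks.

\medskip
Among the integers that are $m$-heavy for exactly one $m\in\mathcal M$, let $P$ consist of those with $m>k$ and $Q$ of those with $m<k$. In a remaining block, every element of the head and every partner is heavy for its own modulus and for no other element of $\mathcal M$. Since $\pi$ moves both $0$ and $s-1$, we get
\[
x\in P,\qquad x+kd\in Q,\qquad x+(s-1)d\in Q,\qquad x+(s-1)d+kd\in P.
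\]
So the block gives two pairs $\{z,z+kd\}$ with one element in $P$ and one in $Q$. Each pair determines $d$ and an element of the head, and hence determines the block.

Let $\lambda_r$ be the sum of those $\alpha_{r,i}$ that are less than $\eta$. No element of $P\cup Q$ is $k$-heavy, so at most $\lambda_rN$ of them are congruent to $r$ modulo $k$. As $P$ and $Q$ are disjoint, the number of remaining blocks is at most
\begin{equation}\label{long}
\frac12\sum_r\frac{(\lambda_rN)^2}{4}\le\frac{N^2}{2}\sum_r\frac{\lambda_r}{4}.
\end{equation}
For each $r$, the sets with $\alpha_{r,i}<\eta$ contribute at most $\eta$ to $\sum_iv(A_{r,i})$. Adding \eqref{short}, \eqref{long} and the discarded terms gives
\[
\rho(c)\le\frac1k\sum_{r,i}w(A_{r,i})+\frac1{J^2}+\frac{13}{J}+\frac{2}{k-1}+\frac{512J^9}{k}.
\]
The lemma follows by taking $J$ large and then $k$ large.
\end{proof}

The next three lemmas estimate $v(A)$. The first uses the well-known description of the eigenvalues of unitary Cayley graphs as Ramanujan sums (see \cite{KS}).

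\begin{lemma}\label{coprime}
Let $A\subseteq[N]$ and $m\mid k$. The number of $(y,y')\in A^2$ with $\gcd(y'-y,m)=1$ is at most $\theta(m)(\alpha^2+\alpha\beta/L)N^2$, where $L=2$. One may take $L=8$ if $m$ is odd, and $L=24$ if $\gcd(m,6)=1$.
\end{lemma}

\begin{proof}
We may assume that $m$ is squarefree. For $s\in\mathbb Z_m$, let $f(s)\in[0,1]$ be the density of $A$ in the class $s$, and let $\hat f$ be the Fourier transform for the uniform probability measure. A character $\chi$ of order $q$ sums to $\mu(q)\varphi(m)/\varphi(q)$ over the units of $\mathbb Z_m$. So the number of pairs equals
\[
\theta(m)N^2\sum_\chi\frac{\mu(q)}{\varphi(q)}\,|\hat f(\chi)|^2 .
\]
The trivial character contributes $\alpha^2$ to the sum. By Parseval's identity, the other $|\hat f(\chi)|^2$ add up to at most $\alpha\beta$. If $q>1$ and $\mu(q)=1$, then $q$ has at least two prime factors, so $\varphi(q)\ge L$.
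\end{proof}

\begin{lemma}\label{odd}
If $k$ is odd and $\alpha\ge1/5$, then $v(A)\le\theta(\alpha-\beta/1000)+o(1)$.
\end{lemma}

\begin{proof}
Replacing $k$ by the product of its prime factors preserves $\theta$ and can only remove division points. So we assume that $k$ is squarefree.

For a visible pair $\{y,y'\}$, put $g=\gcd(y'-y,k)$, $e=|y'-y|/g$ and $h=\gcd(e,k)$. Then $h\mid g$ and $e\le N/g$. If $g>1$, let the pair send a charge of $2/(g-1)$ to each of its division points. The total charge is the number of ordered visible pairs with $g>1$.

For a given $e$, a point $z\in[N]\setminus A$ is charged by at most one pair, because that pair must consist of the nearest elements of $A\cap(z+e\mathbb Z)$ on the two sides of $z$. The integers $e$ with $\gcd(e,k)=h$ have density $\theta/\varphi(h)$. Hence, for $G>1$, the pairs with a given $h$ and with $g\ge G$ contribute at most
\begin{equation}\label{charge}
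\frac{2\theta\beta}{G(G-1)\varphi(h)}+o(1)
\end{equation}
to $v(A)$. For $h\ge5$ we take $G=h$. Every odd squarefree $h\ge5$ satisfies $\varphi(h)\ge h^{2/3}$. Summing over these $h$, and using the convexity of $u^{-8/3}$ for $h\ge17$, we obtain
\[
\sum_{h}\frac{2}{h(h-1)\varphi(h)}\le\frac1{40}+\frac1{126}+\frac1{550}+\frac1{936}+\frac1{840}+\frac{17}{16}\int_{16}^\infty u^{-8/3}\,du<0.044 .
\]
So the pairs with $h\ge5$ contribute at most $0.044\,\theta\beta+o(1)$. The rest of the argument depends on $\alpha$.

\medskip
\textit{Case 1: $0.2\le\alpha\le0.56$.} A pair with $g\in\{1,3\}$ has difference coprime to $m=k/\gcd(k,3)$, and $\theta(m)\le3\theta/2$. By Lemma \ref{coprime}, these pairs contribute at most $\frac32\theta(\alpha^2+\alpha\beta/24)$. For the pairs with $g\ge5$, apply \eqref{charge} with $G=5$ when $h=1$ and with $G=15$ when $h=3$. Since $\frac1{10}+\frac1{210}+0.044<0.15$, we get
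\[
v(A)\le\theta\left(\tfrac32\alpha^2+\tfrac1{16}\alpha\beta+0.15\beta\right)+o(1).
\]
The function $\alpha-\frac32\alpha^2-\frac1{16}\alpha\beta-0.15\beta$ is concave in $\alpha$. It equals $0.01$ at $\alpha=0.2$ and $0.0082$ at $\alpha=0.56$, so it exceeds $\beta/1000$ throughout.

\medskip
\textit{Case 2: $\alpha>0.56$.} By Lemma \ref{coprime}, the pairs with $g=1$ contribute at most $\theta(\alpha^2+\alpha\beta/8)$. It remains to count the pairs with $g\ge3$ and $h\in\{1,3\}$. Their values of $e$ lie in a periodic set of density at most $3\theta/2$, and each charge is at most $1$. A charged point $z$ is the second or third term of a $4$-AP of difference $e$ in $[N]$. Hence $e\le NF(z/N)$, where
\[
F(u)=\max\left\{\min\left(u,\tfrac{1-u}2\right),\ \min\left(\tfrac u2,1-u\right)\right\}.
\]
The maximum of $F$ on $[0,1]$ is $1/3$, and for $1/4\le t\le1/3$ the set where $F\ge t$ has measure $2(1-3t)$. Since $\beta<1/2$, the integral of $F$ over a set of measure $\beta$ is at most
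\[
\int_0^\beta\left(\frac13-\frac u6\right)du=\frac\beta3-\frac{\beta^2}{12}.
\]
Therefore
\[
v(A)\le\theta\left(\alpha^2+\frac{\alpha\beta}8+\frac\beta2-\frac{\beta^2}8+0.044\beta\right)+o(1)
=\theta\left(\alpha-\beta\left(\tfrac34\alpha-0.419\right)\right)+o(1),
\]
and $\frac34\alpha-0.419>0.001$.
\end{proof}

For general $k$ we use a factorization that is familiar from the study of quotient-free sets (see \cite{KK} for that subject).

\begin{lemma}\label{general}
For every $k$ and every $A\subseteq[N]$ we have $v(A)\le\alpha k/\sigma(k)+o(1)$. There is an absolute constant $\kappa_0>0$ such that if also $\theta\ge1/4$ and $\alpha\ge1/5$, then
\[
v(A)\le\alpha k/\sigma(k)-\kappa_0\beta^3+o(1).
\]
\end{lemma}

\begin{proof}
Write $k=\prod p^{a_p}$. Let $E$ be the set of positive integers in which the exponent of each prime $p\mid k$ is a multiple of $a_p+1$. Every positive integer is uniquely of the form $me$ with $m\mid k$ and $e\in E$, and $E$ has density
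\begin{equation}\label{sigma}
\prod_{p\mid k}\frac{1-1/p}{1-p^{-a_p-1}}=\frac{k}{\sigma(k)}.
\end{equation}
Send each visible pair $(y,y\pm me)$ to $(y,y\pm e)$. If $m'<m$, then $y\pm m'e$ is a division point of $(y,y\pm me)$, because $m$ divides $\gcd(me,k)$. So the map is injective. Its image lies in the set of $(y,y')\in A\times[N]$ with $|y'-y|\in E$, which proves the first bound.

For $y,y'\in[N]$, write $y\to y'$ if $\gcd(y'-y,k)=1$ and $2y'-y\notin[N]$. Call this arrow an \emph{exit} if $y\in A$ and $y'\notin A$. An exit has $|y'-y|\in E$, but it is not in the image of our map: $m=1$ would give $y'\in A$, and $m\ge2$ would give $2y'-y\in[N]$. So it suffices to find $\kappa_0\beta^3N^2-O(N)$ exits. We may assume that $\beta>0$.

Put $\tau=\beta/40$, $I_0=[N]\cap[1,\tau N]$ and $I_1=[N]\cap(N-\tau N,N]$. The sets
\[
A'=A\cap[2\tau N,N-2\tau N],\qquad B'=\{y'\in[N]\setminus A:|y'-N/2|\ge\beta N/4\}
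\]
have at least $N/10-O(1)$ and $\beta N/2-O(1)$ elements, respectively. Choose $\ell\in\{1,2\}$ so that at least half of the pairs $(y,y')\in A'\times B'$ satisfy $y'-y\equiv\ell+1\pmod2$. For each such pair, consider the sequences $y,z_1,\dots,z_\ell,y'$ in which the $z_j$ alternate between $I_0$ and $I_1$, and $z_\ell$ is on the opposite side of $N/2$ from $y'$. Any two consecutive terms $u,u'$ satisfy $2u'-u\notin[N]$.

Modulo an odd prime $p$, all consecutive differences are nonzero for at least a proportion $(1-1/p)(1-2/p)\ge(1-1/p)^4$ of the residues of $(z_1,\dots,z_\ell)$. Modulo $2$ the proportion is $2^{-\ell}\ge 2^{-4}$. By the Chinese remainder theorem, there are at least
\[
\frac{\beta N^2}{40}\,\theta^4(\tau N)^\ell-O(N^{\ell+1})
\]
paths $y\to z_1\to\dots\to z_\ell\to y'$ from $A$ to its complement. Each path contains an exit, and each exit lies on at most $3N^\ell$ of the paths. Since $\theta\ge1/4$ and $\tau^\ell\ge(\beta/40)^2$, the second bound follows.
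\end{proof}

The last lemma treats colorings that are nearly periodic. Put
\[
b_r=1-\max_i\alpha_{r,i},\qquad b=\frac1k\sum_rb_r .
\]
Then $bn$ is the least number of integers that must be recolored to make $c$ constant on each residue class modulo $k$.

\begin{lemma}\label{local}
If $k\ge8$, then $\rho(c)\le\theta-\theta b/5+512\,b^{3/2}+o(1)$.
\end{lemma}

\begin{proof}
There are $\theta T+O(n)$ progressions with $\gcd(d,k)=1$. By Lemma \ref{coprime}, at least $\frac12\theta\alpha_{r,i}(1-\alpha_{r,i})N^2$ pairs in $A_{r,i}\times([N]\setminus A_{r,i})$ have difference coprime to $k$. Also $\sum_i\alpha_{r,i}(1-\alpha_{r,i})\ge b_r$. So at least $\theta bkN^2/4$ pairs $\{x,x+kd\}\subseteq[n]$ have $\gcd(d,k)=1$ and $c(x)\ne c(x+kd)$. For each of them, one of $(x,d)$ and $(x+d,d)$ is not rainbow, and a progression arises in this way at most twice. Hence at least $\theta bkN^2/8\ge\theta bT/5$ progressions with $\gcd(d,k)=1$ are not rainbow.

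Let $R$ be the number of rainbow progressions with $g=\gcd(d,k)>1$. It remains to show that $R\le512\,b^{3/2}T$. Choose a most frequent color in each class modulo $k$, and let $B$ be the set of the $bn$ integers that do not have the color chosen for their class. A progression counted by $R$ meets only $k/g$ classes, and it has at most one term outside $B$ in each. So it has at least $k/2$ terms in $B$. Among these terms there are at least $\frac k4\left(\frac k4-1\right)\ge k^2/32$ pairs whose positions differ by some $j\ge k/8$.

Let $S_j$ be the mean square of the densities of $B$ in the classes modulo $j$. At most $S_jn^2/(2j)$ pairs in $B$ are congruent modulo $j$, and each occurs $j$ positions apart in at most $k$ progressions. Therefore
\begin{equation}\label{R}
\frac{k^2}{32}R\le4n^2\sum_{j\le k}S_j .
\end{equation}
For $q\le k$, put
\[
U_q=\sum_{\substack{a\in[q]\\ \gcd(a,q)=1}}\Big|\frac1n\sum_{z\in B}\exp(2\pi \mathrm{i}az/q)\Big|^2 .
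\]
Then $U_q\le qb^2$. Since every such $q$ divides $n$, Parseval's identity gives $S_j=\sum_{q\mid j}U_q$ and $\sum_qU_q\le b$. If $b=0$ then $R=0$. Otherwise, splitting the sum at $q=b^{-1/2}$ gives
\[
\sum_{j\le k}S_j\le k\sum_{q\le k}\frac{U_q}{q}\le2kb^{3/2}.
\]
By \eqref{R}, $R\le256\,b^{3/2}n^2/k\le512\,b^{3/2}T$.
\end{proof}

\section{Proof of Theorem \ref{thm:false}}\label{sec:false}

Let $\nu$ be the number of odd primes up to $y$. Every odd prime factor of $k_y^2-1$ exceeds $y$, and there are fewer than $2\nu$ of them because $k_y^2-1<y^{2\nu}$. Hence $\theta(k_y^2-1)\ge\frac12(1-2\nu/y)$, and Lemma \ref{construction} gives
\begin{equation}\label{primorial}
M(k_y)\ge\frac14\left(1-\frac{2\nu}{y}\right),\qquad M(2k_y)\ge\frac18\left(1-\frac{2\nu}{y}\right).
\end{equation}
Since $\nu/y\to0$ and $\sum_p1/p$ diverges, (ii) follows.

For $y=1000$ we have $\nu=167$, so \eqref{primorial} gives $M(k_{1000})>0.166$ and $M(2k_{1000})>0.083$. Rosser and Schoenfeld \cite[Theorem 7]{RS} proved that for $y>1$,
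\[
\prod_{p\le y}\left(1-\frac1p\right)<\frac{\exp(-\gamma)}{\log y}\left(1+\frac1{2\log^2y}\right),
\]
where $\gamma$ is Euler's constant. At $y=1000$ the right side is less than $0.0825$. So $\theta(2k_{1000})<0.0825$ and $\theta(k_{1000})<0.165$, which proves (i).

For (iii), choose an odd squarefree multiple $m$ of $3$ with $|\theta(m)-t|<\varepsilon/2$. This is possible because the factors $1-1/p$ tend to $1$ while their product tends to $0$. Fix an integer $y>\max\{m,12/\varepsilon\}$ and put $L=2k_y$. Consider the residue class modulo $L$ that consists of the odd $k$ with $m\mid k$ and with $k\equiv2\pmod p$ for all odd primes $p\le y$ not dividing $m$. These primes are at least $5$, so no odd prime up to $y$ divides $k^2-1$.

Let $H(k)$ be the sum of $1/p$ over the primes $p>y$ that divide $k^3-k$. Summing over the positive $k\le X$ in our class gives
\[
\sum_kH(k)\le\sum_{y<p\le X+1}\frac3p\left(\frac{X}{Lp}+1\right)\le\frac{3X}{Ly}+O(\log X).
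\]
So the $k$ in this class with $H(k)\le6/y$ have lower density at least $1/(2L)$. Each of them satisfies
\[
(1-6/y)\,\theta(m)\le\theta(k)\le\theta(m),\qquad\theta(k^2-1)\ge\tfrac12(1-6/y).
\]
Thus $|\theta(k)-t|<\varepsilon$, and $M(k)>1/4-\varepsilon$ by Lemma \ref{construction}. \qed

\section{Proof of Theorem \ref{thm:true}}\label{sec:true}

Given $\varepsilon>0$, put
\[
\kappa=\min\{\varepsilon/2,\ 1/4000,\ \kappa_0\},\qquad\delta=10^{-27}\kappa/3 .
\]
Choose $K\ge8$ so that Lemma \ref{reduction} holds with this $\delta$ for all $k\ge K$, and so that $\prod_p(1-p^{-K-1})^{-1}\le1+\delta$. Let $k\ge K$, and let $c$ be a $k$-coloring of $[n]$. We use the conventions of Section \ref{sec:lem}.

By Lemma \ref{general}, $w(A)\le\alpha\max\{k/\sigma(k),1/4\}+o(1)$ for every $A$. Since $\sum_i\alpha_{r,i}=1$ for each $r$, Lemma \ref{reduction} gives (i).

Now let $k$ be odd or $K$-full. If $k$ is $K$-full, then \eqref{sigma} shows that $k/\sigma(k)\le\theta+\delta$. Note also that $w(A)=\alpha/4$ when $\alpha<1/5$, because $v(A)\le\alpha^2$. There are two cases, according to the size of $\theta$.

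\medskip
\textit{Case 1: $\theta<1/4+\varepsilon/2$.} Lemma \ref{odd} or Lemma \ref{general} gives $w(A)\le\alpha\max\{\theta+\delta,1/4\}+o(1)$ for every $A$. By Lemma \ref{reduction},
\[
M(k)\le1/4+\varepsilon/2+2\delta\le1/4+\varepsilon .
\]

\textit{Case 2: $\theta\ge1/4+\varepsilon/2$.} Here $\alpha/4\le\alpha(\theta-\kappa)$. Together with Lemma \ref{odd} or Lemma \ref{general}, this gives
\[
w(A)\le\alpha\left(\theta+\delta-\kappa\beta^3\right)+o(1)
\]
for every $A$. We have $1-\alpha_{r,i}\ge b_r$ for all $i$, and $\frac1k\sum_rb_r^3\ge b^3$ by convexity. So Lemma \ref{reduction} yields
\[
\rho(c)\le\theta+2\delta-\kappa b^3+o(1).
\]
If $b\ge10^{-9}$, then $\kappa b^3\ge3\delta$ and $\rho(c)\le\theta-\delta+o(1)$. If $b<10^{-9}$, then $512\sqrt b<1/40$ while $\theta/5>1/20$, and Lemma \ref{local} gives $\rho(c)\le\theta-b/40+o(1)$. In either event,
\begin{equation}\label{stable}
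\rho(c)\le\theta-\delta b+o(1).
\end{equation}
Hence $M(k)=\theta$, which completes the proof of (ii) and gives the first claim of (iii).

Finally, suppose that $\rho(c)=\theta-o(1)$. By \eqref{stable}, $b=o(1)$, so $c$ differs on $o(n)$ integers from a coloring $c'$ that is constant on the classes modulo $k$. Each integer lies in $O(n)$ progressions, so $\rho(c')=\theta-o(1)>0$. Thus $c'$ uses all $k$ colors, and it is the modular coloring up to the names of the colors. \qed

\end{document}
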